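\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Localization on $5$ or $6$ sites for VRRW]{Localization on $5$ or $6$ sites for vertex reinforced random walks: a characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the nondecreasing weights for which the Vertex Reinforced Random Walk on $\Z$ localizes on $5$ sites with positive probability, and those for which it does so almost surely. Under Schapira's condition for localization, we prove that the number of sites is almost surely $5$ or $6$. The criterion he conjectured turns out to be correct for all weights growing at least linearly and for a large class of sublinear weights, which extends Tarr\`es' theorem beyond the linear case. It is false in general: for some weights the walk localizes almost surely on exactly $6$ sites.

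MSC 2010 \emph{subject classifications.} 60K35.
\end{abstract}

\maketitle

\section{Introduction}

Let $w=(w(n))_{n\ge0}$ be a positive nondecreasing sequence. The Vertex Reinforced Random Walk (VRRW) with weight $w$ is the nearest neighbor process $(X_n)_{n\ge 0}$ on $\Z$ such that, on $\{X_n=x\}$,
$$\pp(X_{n+1}=x\pm1\mid\kF_n)=\frac{w(Z_n(x\pm1))}{w(Z_n(x-1))+w(Z_n(x+1))}.$$
Here $\kF_n=\sigma(X_0,\dots,X_n)$, and $Z_n(y)$ counts the visits to $y$ up to time $n$. We write $R'$ for the set of sites visited infinitely often. The model goes back to Pemantle \cite{P}. For a linear weight, Pemantle and Volkov \cite{PV} proved that $|R'|=5$ with positive probability, and Tarr\`es \cite{T1,T2} that this holds almost surely. The study of other weights was started by Volkov \cite{V}.

If $\sum 1/w(n)<\infty$, then $|R'|=2$ almost surely \cite{BSS,V}. Suppose from now on that this series diverges, and set
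$$w(t):=w(\lfloor t\rfloor),\qquad W(t):=\int_0^t\frac{ds}{w(s)},\qquad F:=W^{-1}.$$
Inverse functions are extended by $0$ to the left of their domain. Basdevant, Schapira and Singh \cite{BSS} introduced
$$\alpha_c(w):=\inf\Big\{\alpha\ge0:\int_0^\infty\frac{dx}{w(F(W(x)+\alpha))}<\infty\Big\}.$$
They showed that $|R'|=4$ almost surely if $\alpha_c(w)=0$, and that $|R'|$ is $4$ or $5$, each with positive probability, if $0<\alpha_c(w)<\infty$. In the remaining case, which includes all weights $w(n)=o(n\log\log n)$, the walk cannot localize on fewer than $5$ sites. Our standing assumption is therefore:
\begin{equation}\label{standing}
w\text{ is nondecreasing},\qquad \sum_n 1/w(n)=\infty,\qquad \alpha_c(w)=\infty.
\end{equation}
For regularly varying sublinear weights, the same authors \cite{BSS2} gave conditions for localization on $5,7,9,\dots$ sites with positive probability, and asked whether any other size can occur.

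The closest work to ours is that of Schapira \cite{Sch}. With $H(x):=x+F(W(x)+1)$, he defines
$$J_\beta:=\int_0^\infty\frac{dx}{w(F(2W(x)+\beta))},\qquad \widetilde J_\beta:=\int_0^\infty\frac{dx}{w(H^{-1}(F(2W(x)+\beta)))},$$
and lets $\beta_c(w)\le\widetilde\beta_c(w)$ be the infima of the $\beta\in\R$ for which these integrals are finite. Under \eqref{standing}, his Theorems 1.1 and 1.2 state that
\begin{align}
\pp(|R'|=5)>0\ &\Longrightarrow\ \beta_c(w)<\infty,\label{S1}\\
\widetilde\beta_c(w)<\infty\ &\Longrightarrow\ \pp(5\le|R'|<\infty)=1\ \text{ and }\ \pp(|R'|\in\{5,6\})>0.\label{S2}
\end{align}
He conjectures that $6$ sites never occur, and that
\begin{equation}\label{conj}
\pp(|R'|=5)>0\ \Longleftrightarrow\ \pp(|R'|=5)=1\ \Longleftrightarrow\ \beta_c(w)<\infty.
\end{equation}
To our knowledge, almost sure localization on $5$ sites has so far been proved only for linear weights.

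The correct criterion involves an extra parameter, which measures the asymmetry of the walk around its central site. For $\alpha\ge0$ and $\beta\in\R$, let
$$\Theta_\alpha(x):=\int_0^x\frac{ds}{w(s+F(W(s)-\alpha))},\qquad K_{\alpha,\beta}:=\int_0^\infty\frac{dx}{w(\Theta_\alpha^{-1}(W(x)+\beta))}.$$
The integral $K_{\alpha,\beta}$ is nondecreasing in $\alpha$, and we set
$$\gamma_c(w):=\sup\{\alpha\ge0: K_{\alpha,\beta}<\infty\text{ for some }\beta\in\R\},\qquad \sup\emptyset:=-\infty.$$
We will see that $\widetilde\beta_c(w)<\infty$ is equivalent to $\gamma_c(w)\ge0$.

\begin{theo}\label{th1}
Assume \eqref{standing}. Then $\pp(|R'|=5)>0$ if, and only if, $\gamma_c(w)>0$.
\end{theo}

The almost sure behavior is governed by the planar system
\begin{equation}\label{planar}
\frac{dm}{dt}=\frac{w(m)}{w(t+p)},\qquad \frac{dp}{dt}=\frac{w(p)}{w(t+m)}.
\end{equation}
Solutions are positive locally Lipschitz functions on a half-line $[t_0,\infty)$, satisfying \eqref{planar} almost everywhere. We call a solution \emph{escaping} if $m<p$ and $W(t)-W(p(t))\to\infty$.

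\begin{theo}\label{th2}
Assume \eqref{standing} and $\widetilde\beta_c(w)<\infty$. Then:
\begin{itemize}
\item[(i)] $\pp(|R'|\in\{5,6\})=1$;
\item[(ii)] $\pp(|R'|=6)>0$ if, and only if, \eqref{planar} has an escaping solution;
\item[(iii)] $\pp(|R'|=6)>0$ whenever $\gamma_c(w)<\infty$.
\end{itemize}
\end{theo}

Together, the two theorems show that for any weight satisfying \eqref{standing},
$$\pp(|R'|=5)=1\ \Longleftrightarrow\ \widetilde\beta_c(w)<\infty\text{ and \eqref{planar} has no escaping solution.}$$
We have no integral test for the last condition in general. However, it can be checked for the usual weights.

\begin{theo}\label{th3}
Assume \eqref{standing} and one of the following conditions.
\begin{itemize}
\item[(a)] $\liminf w(n)/n>0$.
\item[(b)] $\ell(n):=n/w(n)$ is slowly varying and of the same order as a nondecreasing unbounded sequence. Moreover, for some $\eps>0$, either $\ell(n)\ge(\log n)^\eps$ for all large $n$, or $\ell(n)\le(\log n)^{1-\eps}$ for all large $n$.
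\end{itemize}
Then \eqref{conj} holds. In case \emph{(a)}, $|R'|=5$ almost surely.
\end{theo}

Case (a) requires no regularity and, with \cite{BSS}, gives the possible values of $|R'|$ for every nondecreasing weight growing at least linearly. Case (b) gives $|R'|=5$ almost surely when $w(n)\sim n\exp(-(\log n)^a)$ with $0<a<1/2$, since $\beta_c(w)<\infty$ for these weights \cite[Section 5]{Sch}. It also covers the critical scale, see Remark \ref{critical}. Without any assumption, both equivalences in \eqref{conj} fail.

\begin{theo}\label{th4}
For each $\gamma\in[0,\infty)$, there is a weight satisfying \eqref{standing} with $\beta_c(w)=\widetilde\beta_c(w)=-\infty$ and $\gamma_c(w)=\gamma$. If $\gamma=0$, then $|R'|=6$ almost surely. If $\gamma>0$, then $|R'|$ equals $5$ or $6$, each with positive probability.
\end{theo}

We rely on the martingales and the monotone time-line coupling of Tarr\`es \cite{T1,T2}, in the form given in \cite{BSS}. The idea of ruling out an event by varying an initial clock is also his. We use it to place exact solutions of a mean-field equation between two coupled trajectories. This equation is a nonlinear version of the replicator equation used in \cite{P,BT}. Exactness lets us compare the blow-up times at the two ends of $R'$, however rarely the sites in between are visited.

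Section 2 collects the tools, and Section 3 establishes the comparison with the mean-field equation. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections 4, 5 and 6. The weights of Theorem \ref{th4} are built in Section 7.

\section{Notation and background}

Constants $c,C>0$ may change from line to line, and may depend on the trajectory or solution under study. By translation invariance, we let the walk start from any convenient site.

\subsection{The weight function}
The function $F$ is convex, with right derivative $g:=w\circ F$. Since $\Theta_0(x)=W(2x)/2$, we have $\Theta_0^{-1}(u)=F(2u)/2$. Concavity of $W$ gives $2x\le H(x)\le F(W(2x)+1)$, so $H^{-1}(F(v))\le F(v)/2\le H^{-1}(F(v+1))$ for large $v$. Hence
\begin{equation}\label{KJ}
\widetilde J_{2\beta}<\infty\ \Longrightarrow\ K_{0,\beta}<\infty\ \Longrightarrow\ \widetilde J_{2\beta+1}<\infty .
\end{equation}
In particular $\gamma_c(w)\ge0$ if, and only if, $\widetilde\beta_c(w)<\infty$. In view of \eqref{S1}, we may and do \emph{assume that $\beta_c(w)<\infty$ until the end of Section 5}. Let $\rho(x):=\int_x^\infty w(s)^{-2}ds$.

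\begin{lem}\label{weight}
\begin{itemize}
\item[(i)] $\rho(x)=O(W(x)^{-k})$ for every $k$. In particular $\sum w(n)^{-2}<\infty$. Moreover, $\rho(3x)\ge\rho(x)/10$ for some arbitrarily large $x$.
\item[(ii)] If $h\ge0$ is nondecreasing, then
$$\int_x^\infty\Big(\frac1{w(s)}-\frac1{w(s+h(s))}\Big)ds\ge W(x+h(x))-W(x),$$
with equality when $h$ is constant.
\item[(iii)] For every $\delta>0$,
$$\int_0^\infty\Big(\frac1{w(2s)}-\frac1{w(s+F(W(s)+\delta))}\Big)ds=\infty.$$
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $J_\beta=\int_0^\infty g(u)/g(2u+\beta)\,du$. If this is finite, the part of the integral over $[u,2u]$ shows that $g(5u)\ge ug(u)$ for large $u$. So $g$ grows faster than any power, while $\rho(x)=\int_{W(x)}^\infty du/g(u)$. If the last claim failed, then $\rho(3^i)=O(10^{-i})$. The Cauchy--Schwarz bound $W(3^{i+1})-W(3^i)\le(2\cdot3^i\rho(3^i))^{1/2}$ would then make $W$ bounded.

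(ii) For constant $h$ this follows from $w\to\infty$. In general, use $h(s)\ge h(x)$.

(iii) The function $h(s):=F(W(s)+\delta)-s$ is nondecreasing. As in (ii), the integral over $[x,\infty)$ is at least $I/2$, where $I:=W(2x+h(x))-W(2x)$. Since $W$ is unbounded, there are arbitrarily large $x$ with $w(3x)\le4w(x)$. Take such an $x$. If $h(x)\le x$, then $I\ge h(x)/(4w(x))\ge\delta/4$. Otherwise, with $d:=W(2x)-W(x)$, we have $I\ge\delta-d$ and $I\ge x/w(3x)\ge d/4$, so $I\ge\delta/5$. Thus the tails of the integral do not tend to $0$.
\end{proof}

\subsection{The martingales}
Let $N_x(t)$ be half the number of crossings of the edge $\{x,x+1\}$ up to time $t$, interpolated linearly between integer times. Set $V_x:=N_{x-1}+N_x$, so that $|V_x(n)-Z_n(x)|\le1$, and
$$Y_x^+(t):=\int_0^t\frac{dN_x}{w(V_{x+1})},\qquad Y_x^-(t):=\int_0^t\frac{dN_{x-1}}{w(V_{x-1})}.$$
Then
\begin{equation}\label{eqW}
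W(V_x)=Y_{x-1}^++Y_{x+1}^-,\qquad W(N_x)-Y_x^+\text{ and }W(N_x)-Y_{x+1}^-\text{ are nondecreasing.}
\end{equation}
These integrals are continuous versions of Tarr\`es' sums
$$\widehat Y_x^\pm(n):=\sum_{k<n}\frac{\mathbf 1\{X_k=x,\ X_{k+1}=x\pm1\}}{w(Z_k(x\pm1))}.$$
Comparing the integral of a monotone function with its Riemann sums shows that the increments of $Y^\pm_x$ and $\widehat Y^\pm_x$ after time $n$ differ by at most $C/w((V_{x\pm1}(n)-C)^+)$, with $C$ universal. The process $\widehat Y_x^+-\widehat Y_x^-$ is a martingale, and its quadratic variation after time $n$ is at most $\rho(Z_n(x-1))+\rho(Z_n(x+1))$. Doob's inequality gives the first part of the next lemma. The second part is due to Tarr\`es, see \cite[Lemma 3.3]{BSS}.

\begin{lem}\label{mart}
\begin{itemize}
\item[(i)] $Y_x^+-Y_x^-$ converges almost surely. Given $\kF_n$, it moves by more than $\eps$ after time $n$ with probability at most $\eps^{-2}\eta(V_{x-1}(n)\wedge V_{x+1}(n))$, where $\eta$ is a bounded function vanishing at infinity.
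\item[(ii)] Almost surely, $Y_x^+$ and $Y_x^-$ are both unbounded if $\{x-1,x+1\}\subset R'$, and both bounded otherwise.
\end{itemize}
\end{lem}

\subsection{The time-line construction}
We recall what we need from \cite{T2} and \cite[Section 3.3]{BSS}. Let $z_i^\pm(x)$ be the local time at $x\pm1$ just before the $(i+1)$-th jump from $x$ to $x\pm1$. The walk can be built from independent mean one exponential variables $\xi_i^\pm(x)$, $i\ge0$, $x\in\Z$, so that the right and left departures from $x$ occur in the order of the numbers
$$\tau_x^\pm(k):=\sum_{i<k}\frac{\xi_i^\pm(x)}{w(z_i^\pm(x))},\qquad k\ge1.$$
Almost surely there are no ties. Furthermore:
\begin{itemize}
\item[(T1)] The series $\sum_i(\xi_i^\pm(x)-1)/w(z_i^\pm(x))$ converge almost surely, being $L^2$-bounded martingales.
\item[(T2)] Suppose that one variable $\xi_0^+(x)$ is decreased, and that no tie occurs in either walk. Let $y$ be visited infinitely often by both walks. Then for each $k$, the number of right departures among the first $k$ departures from $y$ does not decrease \cite[Lemma 3.2]{BSS}.
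\end{itemize}

\section{Comparison with a mean-field equation}

Fix $M\ge3$. A \emph{solution of length $M$} is a family $N=(N_1,\dots,N_{M-1})$ of positive locally Lipschitz functions on an interval $[\theta_0,0)$, tending to infinity at $0$, such that almost everywhere
\begin{equation}\label{ode}
\dot N_x=w(V_x)w(V_{x+1}),\qquad\text{where }V_x:=N_{x-1}+N_x,\quad N_0=N_M:=0.
\end{equation}
For $1\le x\le M$, we let $T_x$ be a primitive of $w(V_x)$, and \emph{we require that $T_x\to\infty$}. With $T_0=T_{M+1}:=0$, and whenever the indices make sense,
\begin{equation}\label{TL}
dT_x=\frac{dN_x}{w(V_{x+1})}=\frac{dN_{x-1}}{w(V_{x-1})},\qquad L_x:=W(V_x)=T_{x-1}+T_{x+1}+\text{const}.
\end{equation}
For solutions, ``eventually'' means for all times close enough to $0$.

Let $N$ and $N'$ be two solutions; primes always refer to the second one. Set $\pi_x:=(N_x')^{-1}\circ N_x$. We write $N\prec N'$ if, for some choice of the primitives and some $\delta>0$, eventually
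\begin{equation}\label{order}
T_x'(\pi_x(\theta))+\delta\le T_x(\theta)\le T_x'(\pi_{x-1}(\theta))-\delta,\qquad 2\le x\le M-1.
\end{equation}
This implies $\pi_1>\dots>\pi_{M-1}$, and therefore
\begin{equation}\label{order2}
N_y'(\pi_x(\theta))<N_y(\theta)\ \text{ for }1\le y<x,\qquad N_y'(\pi_x(\theta))>N_y(\theta)\ \text{ for }x<y<M.
\end{equation}
The reflection of sites $x\mapsto M+1-x$ maps solutions to solutions and reverses $\prec$.

\begin{prop}\label{sandwich}
\begin{itemize}
\item[(i)] If $\pp(|R'|=M+2)>0$, there are four solutions $N^1\prec N^2\prec N^3\prec N^4$ of length $M$.
\item[(ii)] For the walk, $\pp\big(R'=\{0,\dots,4\},\ W(N_1)-W(N_2)\to0\big)=0$.
\end{itemize}
\end{prop}

Part (ii) is essentially \cite[Lemma 4.8]{BSS}; it comes here as a by-product.

\begin{proof}
Let $E\subset\{R'=\{0,\dots,M+1\}\}$ have positive probability. We remove from $E$ the null set where a tie occurs, or where (T1) or Lemma \ref{mart}(ii) fails. For a trajectory in $E$ and $1\le x\le M$, let $\Phi_x(s)$ be the number of right departures from $x$ before the $\lceil s\rceil$-th left departure, with $\Phi_x(0)=0$. Write $\Phi^{-1}(t):=\inf\{s\ge0:\Phi(s)\ge t\}$. Counting departures gives, for $2\le x\le M-1$,
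\begin{equation}\label{z}
z_i^+(x)=i'+\Phi_{x+1}(i'),\qquad z_i^-(x)=i''+\Phi_{x-1}^{-1}(i''),
\end{equation}
where $i'-i$ and $i''-i$ belong to $\{0,1\}$ and depend only on $x$ and $X_0$.

\emph{Step 1: two ordered trajectories.}
By Fubini's theorem, we can fix all the variables except $\xi_0^+(x)$, $2\le x\le M-1$, so that the section of $E$ in $\R_+^{M-2}$ has positive Lebesgue measure. Since translations are continuous in $L^1$, this section contains all the corners of some cube $u+[0,h]^{M-2}$ with $h>0$. Let the superscript $r$ refer to the corner $u$, and $l$ to the opposite corner. Applying (T2) along edges of the cube, we get $\Phi_x^l\le\Phi_x^r$ for $1\le x\le M$.

For an integer $j\ge1$, put $\kappa_x:=\tau_x^-(j)-\tau_x^+(j)$. By \eqref{z}, the numbers $z_i^+(x)$ are at least as large for $r$ as for $l$, and the reverse holds for $z_i^-(x)$. Since $\xi_0^+(x)$ is larger by $h$ for $l$, there is $\delta_0>0$, \emph{independent of $j$}, such that
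$$\kappa_x^r-\kappa_x^l\ge\delta_0,\qquad 2\le x\le M-1.$$

\emph{Step 2: approximate equations.}
For a family $\Phi=(\Phi_2,\dots,\Phi_{M-1})$ of unbounded nondecreasing functions and $t\ge j$, set
$$a_x^\Phi(t):=\int_j^t\frac{ds}{w(s+\Phi_{x+1}(s))},\qquad b_x^\Phi(t):=\int_j^t\frac{ds}{w(s+\Phi_{x-1}^{-1}(s))},$$
where $\Phi_M$ and $\Phi_1^{-1}$ are replaced by $0$. For each of our two trajectories, we claim that as $j\to\infty$,
$$\sup_{t\ge j}\big|a_x^\Phi(t)-\tau_x^+(\lceil t\rceil)+\tau_x^+(j)\big|\to0,\qquad \sup_{t\ge j}\big|b_x^\Phi(t)-\tau_x^-(\lceil t\rceil)+\tau_x^-(j)\big|\to0.$$
Indeed, by (T1) the variables $\xi$ may be replaced by $1$. By \eqref{z}, the sums may then be replaced by integrals, with an error $O(1/w(j))$. Finally, replacing $\Phi_M$ by $0$ costs a tail of $\int(1/w(s)-1/w(s+\Phi_M(s)))ds$. This integral converges, because $W(N_{M-1})-Y_{M-1}^+\le Y_{M+1}^-$ is bounded. The same holds for $\Phi_1^{-1}$.

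The number $\tau_x^-(k)$ lies between $\tau_x^+(\Phi_x(k))$ and $\tau_x^+(\Phi_x(k)+1)$, whose difference tends to $0$ by (T1). We can therefore fix $j$, and then $t_0\ge j$, such that for both trajectories $\Phi_x(t_0)\ge j$ and
\begin{equation}\label{approx}
|a_x^\Phi(\Phi_x(t))-b_x^\Phi(t)-\kappa_x|\le\delta_0/4,\qquad t\ge t_0,\quad 2\le x\le M-1.
\end{equation}

\emph{Step 3: exact equations.}
Let $\mathcal L$ be the complete lattice of families $\Phi$ of nondecreasing functions with $\Phi^l\le\Phi\le\Phi^r$. Note that $a_x^\Phi$ decreases with $\Phi$, while $b_x^\Phi$ increases. Choose numbers $\lambda_x\in[\kappa_x^l+\delta_0/4,\kappa_x^r-\delta_0/4]$. For $\Phi\in\mathcal L$ and $t\ge t_0$, \eqref{approx} gives
$$a_x^\Phi(\Phi_x^l(t))\le b_x^\Phi(t)+\lambda_x\le a_x^\Phi(\Phi_x^r(t)).$$
Hence we may define $\mathcal T_\lambda:\mathcal L\to\mathcal L$ by
$$(\mathcal T_\lambda\Phi)_x(t):=(a_x^\Phi)^{-1}(b_x^\Phi(t)+\lambda_x)\ \text{ for }t\ge t_0,\qquad(\mathcal T_\lambda\Phi)_x(t):=\Phi_x^l(t)\ \text{ for }t<t_0.$$
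This map is nondecreasing in $\Phi$ and in $\lambda$. By the Knaster--Tarski theorem, it has a least fixed point $\Phi$, which is nondecreasing in $\lambda$.

Each $\Phi_x$ is locally bi-Lipschitz on $[t_0,\infty)$. Take $N_1$ as a large parameter, and put $N_x:=\Phi_x(N_{x-1})$. The fixed point equation reads
$$a_x^\Phi(N_x)=b_x^\Phi(N_{x-1})+\lambda_x.$$
Differentiating it shows that $d\theta:=dN_x/(w(V_x)w(V_{x+1}))$ does not depend on $x$. The total mass of $d\theta$ is finite since $\rho<\infty$, so we can normalize $\theta$ to end at $0$. This gives \eqref{ode}. The $T_x$ are unbounded: for $x<M$, compare with $Y_x^+$ for the trajectory $r$, and for $x=M$, compare with $Y_M^-$ for the trajectory $l$.

For $2\le x\le M-1$, choose $T_x:=a_x^\Phi(N_x)-\lambda_x/2=b_x^\Phi(N_{x-1})+\lambda_x/2$. If $\lambda_x'\ge\lambda_x+2\delta$ for all $x$, then $\Phi\le\Phi'$, and \eqref{order} follows. Four increasing choices of $\lambda$ prove (i).

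For $M=3$, the fixed point satisfies $W(\Phi_2(t))-W(t)=\lambda_2$ for $t\ge t_0$. As $\lambda_2$ can take two different values, $W(\Phi_2^l(t))-W(t)$ and $W(\Phi_2^r(t))-W(t)$ cannot both tend to $0$. So $E$ cannot be the event in (ii).
\end{proof}

\section{Proof of Theorem \ref{th1}}

We begin with the necessity of the condition.

\begin{lem}\label{nec}
Almost surely on $\{R'=\{0,\dots,4\}\}$, the difference $W(N_1)-W(N_2)$ converges to a finite limit $\Lambda$, and $0<|\Lambda|\le\gamma_c(w)$.
\end{lem}

\begin{proof}
On this event $Y_0^+$ and $Y_4^-$ are bounded. By \eqref{eqW}, $W(N_1)-Y_2^-$ is nondecreasing and at most $Y_0^+$, so it converges. Likewise $W(N_2)-Y_2^+$ converges. Hence $\Lambda$ exists by Lemma \ref{mart}(i), and $\Lambda\ne0$ by Proposition \ref{sandwich}(ii).

By symmetry we may assume that $\Lambda>0$. Let $0<\alpha<\Lambda$. For large times, $V_2\le V_1+F(W(V_1)-\alpha)$. Writing $dN_1=dV_1-dN_0$, we deduce
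$$Y_1^+\ge\Theta_\alpha(V_1)-Y_0^+-C.$$
Also $Y_1^+\le Y_1^-+C\le W(N_0)+C$. So $V_1\le\Theta_\alpha^{-1}(W(N_0)+\beta)$ for some $\beta$. Since $N_0\to\infty$ and $Y_0^+=\int dN_0/w(V_1)$ is bounded, $K_{\alpha,\beta}<\infty$.
\end{proof}

For the converse we use a trapping estimate, in the spirit of \cite{PV} and \cite[Lemma 4.2]{Sch}. It makes no assumption on the right part of the walk. Below, $\Delta$ denotes an increment since time $n$.

\begin{lem}\label{trap}
Suppose that $K_{\alpha,\beta}<\infty$, with $\alpha\ge0$, and let $\eps\in(0,1)$. There is an integer $n_0$ with the following property. Assume that at time $n$ the walk has stayed in $[1,\infty)$, and that
$$N_1(n)\ge n_0,\qquad W(N_2(n))\ge W(N_1(n))-\alpha+3\eps.$$
Then, with conditional probability at least $1-2(1+w(0))\eps$, the walk never visits $-1$, and at all later times
\begin{equation}\label{track}
|\Delta W(N_1)-\Delta Y_2^+|\le2\eps.
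\end{equation}
\end{lem}

\begin{proof}
Let $G$ be the event that $|\Delta(Y_2^+-Y_2^-)|\le\eps$ and $|\Delta(Y_1^+-Y_1^-)|\le C_\eps$ at all times after $n$. By Lemma \ref{mart}(i), we can fix $C_\eps$ so that $\pp(G\mid\kF_n)\ge1-2\eps$ for all large $n_0$. Increase $n_0$ so that $\Theta_\alpha(n_0)\ge C_\eps+\beta$ and, by dominated convergence,
\begin{equation}\label{small}
\int_0^\infty\frac{dx}{w(n_0\vee\Theta_\alpha^{-1}(W(x)+\beta))}\le\frac\eps2.
\end{equation}

Let $\sigma$ be the hitting time of $-1$. We work on $G$, up to time $\sigma$, and as long as $Y_0^+\le\eps$. Since $V_1(n)=N_1(n)$, \eqref{eqW} gives
$$\Delta Y_2^-\le\Delta W(N_1)\le\Delta W(V_1)=Y_0^++\Delta Y_2^-.$$
Thus \eqref{track} holds. As $\Delta Y_2^+\le\Delta W(N_2)$, we get $W(N_2)\ge W(N_1)-\alpha$. Hence $\Delta Y_1^+\le\Delta\Theta_\alpha(N_1)$, and
$$W(N_0)=\Delta Y_1^-\le\Theta_\alpha(N_1)-\Theta_\alpha(n_0)+C_\eps\le\Theta_\alpha(N_1)-\beta.$$
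Now \eqref{small} yields $Y_0^+\le\eps/2$. By continuity, on $G$ this bound and \eqref{track} hold up to time $\sigma$.

Let $\sigma'$ be the first time when $\widehat Y_0^+>\eps$. If $n_0$ is large, then $\sigma\le\sigma'$ on $G$, and $\widehat Y_0^+\le2\eps$ up to time $\sigma'$. The first jump to $-1$ increases $\widehat Y_0^-$ by $1/w(0)$. Optional stopping for $\widehat Y_0^+-\widehat Y_0^-$ at $\sigma\wedge\sigma'$ thus gives $\pp(\sigma<\infty,\ \sigma\le\sigma'\mid\kF_n)\le2\eps w(0)$.
\end{proof}

We can now conclude. If $\pp(|R'|=5)>0$, then $\gamma_c(w)>0$ by Lemma \ref{nec}. Conversely, suppose that $K_{\alpha,\beta}<\infty$ for some $\alpha>0$, and take $\eps<\alpha/3$ small. Start the walk at $2$. With positive probability, it stays in $\{1,2,3\}$ up to time $4n_0$, and $N_1=N_2=n_0$ at that time. By Lemma \ref{trap} and its mirror image, it then has positive probability of remaining in $\{0,\dots,4\}$ forever. Since $\alpha_c(w)=\infty$, this forces $|R'|=5$. \hfill$\square$

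\section{Proof of Theorem \ref{th2}}

In this section $\widetilde\beta_c(w)<\infty$, and we fix $\beta$ with $K_{0,\beta}<\infty$.

\subsection{Seven sites or more are impossible}
We first describe the left end of a solution of \eqref{ode}.

\begin{lem}\label{left1}
Consider a solution of length $M\ge4$.
\begin{itemize}
\item[(i)] $W(N_2)-W(N_1)\to\infty$ and $T_3-T_1\to\infty$.
\item[(ii)] There is no $\delta>0$ such that $L_4\ge L_2+\delta$ eventually.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{TL}, $W(N_1)-T_2$ is constant, and
$$d(W(N_2)-T_2)=\Big(\frac1{w(N_2)}-\frac1{w(N_2+N_3)}\Big)dN_2\ge0.$$
If $W(N_2)-T_2$ were bounded, Lemma \ref{weight}(ii) would give $L_3-W(N_2)\to0$. Then $L_3-T_2=T_4+\text{const}$ would be bounded, which is false. This proves the first limit. As $dT_1=dN_1/w(N_1+N_2)$, Lemma \ref{weight}(iii) now gives $\Theta_0(N_1)-T_1\to\infty$. On the other hand $dT_3=dN_2/w(N_1+N_2)$, so $T_3\ge\Theta_0(N_2)-C\ge\Theta_0(N_1)-C$.

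(ii) Suppose that such a $\delta$ exists. By (i), eventually $V_1\le V_3$, so $dL_2=dT_1+dT_3\le2\,dT_3$. Therefore
$$d(N_3-N_2)=(g(L_4)-g(L_2))\,dT_3\ge\tfrac12(g(L_2+\delta)-g(L_2))\,dL_2.$$
Put $u:=W(N_2)\le L_2$. Integrating, and using that $F$ is convex with $F'\to\infty$, we get eventually
$$N_3\ge\tfrac12(F(u)+F(u+\delta))-C\ge F(u+\delta/3).$$
Since $dT_2=dN_2/w(N_2+N_3)$, Lemma \ref{weight}(iii) gives $\Theta_0(N_2)-T_2\to\infty$. So eventually $N_2\ge\Theta_0^{-1}(W(N_1)+\beta)$. But then $T_1\le C+K_{0,\beta}$, a contradiction.
\end{proof}

\begin{lem}\label{left2}
If $M\ge5$ and $N\prec N'$, then eventually $V_4<V_2$.
\end{lem}

\begin{proof}
Set $f:=L_4-L_2$ and $h:=L_5-L_1$, and define $f'$ and $h'$ in the same way from $N'$. For any solution,
$$\dot f=w(V_5)-w(V_1),\qquad\dot h\ge w(V_4)-w(V_2).$$
So if $f$ and $h$ are both positive at some time, both are nondecreasing from then on.

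By \eqref{order2}, at time $\pi_2(\theta)$ we have $V_1'\le V_1(\theta)$, $V_2'\le V_2(\theta)$ and $V_5'\ge V_5(\theta)$. Also $L_4'(\pi_3(\theta))\ge L_4(\theta)$. Between the times $\pi_3(\theta)$ and $\pi_2(\theta)$, the function $T_3'$, and hence $L_4'$, increases by at least $2\delta$, by \eqref{order}. Thus
$$f'(\pi_2(\theta))\ge f(\theta)+2\delta,\qquad h'(\pi_2(\theta))\ge h(\theta).$$

Suppose that $f\ge0$ at times arbitrarily close to $0$. If $f\ge-\delta$ eventually, then $f'\ge\delta$ eventually. Otherwise $f$ climbs from $-\delta$ to $0$ arbitrarily late. There is then a late time $\theta$ with $f(\theta)\ge-\delta$ and $w(V_5(\theta))>w(V_1(\theta))$, hence $h(\theta)>0$. At time $\pi_2(\theta)$ we get $f'\ge\delta$ and $h'>0$, so again $f'\ge\delta$ eventually. Both cases contradict Lemma \ref{left1}(ii) for $N'$.
\end{proof}

The next proposition is the heart of the proof.

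\begin{prop}\label{nolong}
If $M\ge5$, there is no chain $N^1\prec N^2\prec N^3\prec N^4$ of solutions of length $M$.
\end{prop}

\begin{proof}
Suppose that there is one, and let $N:=N^2$ and $N':=N^3$. By Lemma \ref{left2} and its mirror image, each of these two solutions eventually satisfies
\begin{equation}\label{ends}
V_4<V_2,\qquad V_{M-3}<V_{M-1}.
\end{equation}
For $M=5$ this is already absurd. The first inequality gives $T_5\le T_1+C$, so $T_3-T_5\to\infty$ by Lemma \ref{left1}(i). Symmetrically $T_{M-2}-T_{M-4}\to\infty$. For $M=7$ these two limits are incompatible. For $M=6$ the second one contradicts $\dot T_4\le\dot T_2$.

Assume now that $M\ge8$, and let $\theta':=\pi_4(\theta)$. We will bound $\theta-\theta'$ from below using the left end, and from above using the right end.

\emph{Step 1: the left end.}
Let $A(\theta):=T_2(\theta)-T_2'(\pi_2(\theta))\ge\delta$. By \eqref{TL} and \eqref{order2},
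$$dA=\Big(\frac1{w(V_3)}-\frac1{w(V_3'\circ\pi_2)}\Big)dN_2\ge0.$$
Set $U(\theta):=\int_\theta^0dA/w(V_2)$, and note that $U(\theta)\le|\theta|$ by \eqref{ode}. Since $V_2'\circ\pi_2\le V_2$,
\begin{equation}\label{lag1}
\pi_2(\theta)-\theta=\int_\theta^0\Big(\frac1{w(V_2)w(V_3)}-\frac1{w(V_2'\circ\pi_2)\,w(V_3'\circ\pi_2)}\Big)dN_2\le U(\theta).
\end{equation}
Next, $L_3'(\pi_2(\theta))\ge L_3(\theta)$. With \eqref{TL} and \eqref{order}, this gives
$$A(\theta)\le T_4'(\pi_2(\theta))-T_4(\theta)+C\le T_4'(\pi_2(\theta))-T_4'(\theta')+C.$$
The last difference is at least $2\delta$, so the constant can be absorbed. Moreover, on $[\theta',\pi_2(\theta)]$ we have $V_4'\le V_2'(\pi_2(\theta))\le V_2(\theta)$, by \eqref{ends}. As $\dot T_4'=w(V_4')$, we obtain
$$c_0A(\theta)\le(\pi_2(\theta)-\theta')\,w(V_2(\theta))$$
for some $c_0>0$. Together with \eqref{lag1}, this yields
\begin{equation}\label{lagleft}
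\theta-\theta'\ge\frac{c_0A(\theta)}{w(V_2(\theta))}-U(\theta).
\end{equation}

\emph{Step 2: the right end.}
Apply Step 1 after reflecting space and exchanging $N$ and $N'$. This provides a nondecreasing function $\widetilde A\ge\delta$, and $\widetilde U(\theta'):=\int_{\theta'}^0d\widetilde A/w(V_{M-1}')\le|\theta'|$. Since $M-4\ge4$, we have $\pi_{M-4}^{-1}(\theta')\ge\theta$. Decreasing $c_0$ if needed, we get
$$\theta'-\theta\ge\theta'-\pi_{M-4}^{-1}(\theta')\ge\frac{c_0\widetilde A(\theta')}{w(V_{M-1}'(\theta'))}-\widetilde U(\theta').$$
Add this to \eqref{lagleft}, and view all quantities as functions of $\theta$. The sum $S:=U+\widetilde U$ satisfies
$$S\ge\frac{c_0A}{w(V_2)}+\frac{c_0\widetilde A}{w(V_{M-1}')}>0,$$
and consequently
$$-dS=\frac{dA}{w(V_2)}+\frac{d\widetilde A}{w(V_{M-1}')}\le\frac S{c_0}\Big(\frac{dA}A+\frac{d\widetilde A}{\widetilde A}\Big).$$
So $S\,(A\widetilde A)^{1/c_0}$ is nondecreasing. As $S\le|\theta|+|\theta'|$, we conclude that eventually
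\begin{equation}\label{lower}
(|\theta|+|\theta'|)\,(A\widetilde A)^{1/c_0}\ge c.
\end{equation}

\emph{Step 3: the contradiction.}
We have $A\le W(N_2)+C$, and $|\theta|\le\rho(N_2(\theta))$ by \eqref{ode}. By Lemma \ref{weight}(i), $A=O(|\theta|^{-\eps})$ for every $\eps>0$. Likewise $|\theta'|\le\rho(N_{M-2}'(\theta'))$ and $\widetilde A=O(|\theta'|^{-\eps})$. To contradict \eqref{lower}, it suffices to find times tending to $0$ at which $\theta/\theta'$ stays between two positive constants.

Eventually $N_1'\le N_2'$, by Lemma \ref{left1}(i). Also $dN_3'/dN_2'=w(V_4')/w(V_2')\le1$. So $V_2'$ and $V_3'$ are eventually at most $3N_2'$. This and its mirror image give
$$|\theta'|\ge|\pi_2(\theta)|\ge\tfrac13\rho(3N_2(\theta)),\qquad|\theta|\ge\tfrac13\rho(3N_{M-2}'(\theta')).$$
Take a large $x$ with $\rho(3x)\ge\rho(x)/10$, and then $\theta$ with $|\theta|\vee|\theta'|=\rho(x)$. If the maximum is $|\theta|$, then $N_2(\theta)\le x$, so $|\theta'|\ge\rho(3x)/3\ge|\theta|/30$. The other case is symmetric.
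\end{proof}

By \eqref{S2}, $R'$ is almost surely a finite interval with at least $5$ sites. Propositions \ref{sandwich} and \ref{nolong} exclude $7$ sites or more, which proves Theorem \ref{th2}(i).

\subsection{Six sites}
Along a solution of \eqref{planar}, we have
\begin{equation}\label{planarW}
dW(m)=\frac{dt}{w(t+p)},\qquad dW(p)=\frac{dt}{w(t+m)}.
\end{equation}
So once $m<p$, the difference $W(p)-W(m)$ is nondecreasing. For an escaping solution, $p<t$ for large $t$, and hence $m\to\infty$.

Suppose that $\pp(|R'|=6)>0$. Proposition \ref{sandwich} gives two solutions $N\prec N'$ of length $4$. By \eqref{order2}, one of them has $N_1\ne N_3$ at some time, and after a reflection we may assume that $N_1<N_3$ at that time. As functions of $t=N_2$, the pair $(m,p)=(N_1,N_3)$ solves \eqref{planar}. It is escaping, by the mirror image of Lemma \ref{left1}(i).

For the converse of (ii), and for (iii), we use the following observation. Let $\eps$ be small, and let $n_1$ and $t_1$ be large integers with $W(t_1)\ge W(n_1)+3\eps$. With positive probability, the walk started at $2$ stays in $\{1,\dots,4\}$ up to a time when $N_1=N_3=n_1$ and $N_2=t_1$. Apply Lemma \ref{trap} with $\alpha=0$, and its mirror image. With positive probability, the walk then stays in $\{0,\dots,5\}$ forever, and at all later times
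\begin{equation}\label{track2}
\Big|\Delta W(N_1)-\int\frac{dN_2}{w(N_2+N_3)}\Big|\le2\eps,\qquad\Big|\Delta W(N_3)-\int\frac{dN_2}{w(N_2+N_1)}\Big|\le2\eps,
\end{equation}
the integrals starting from $N_2=t_1$. Since $|R'|\ge5$, we have $N_2\to\infty$ on this event.

Let $(m,p)$ be an escaping solution, and $d:=W(p(t_0))-W(m(t_0))>0$. Take $\eps<d/8$ and $t_1$ large. Choose $n_1$ such that
$$W(m(t_1))+d/4\le W(n_1)\le W(p(t_1))-d/4.$$
As long as $N_1$ and $N_3$ lie in $[m(N_2),p(N_2)]$, both integrals in \eqref{track2} lie between $\Delta W(m(N_2))$ and $\Delta W(p(N_2))$, by \eqref{planarW}. So $N_1$ and $N_3$ never reach the ends of this interval. It follows that $W(N_2)-W(N_1)$ and $W(N_2)-W(N_3)$ tend to infinity. Lemma \ref{nec} then excludes both $R'=\{0,\dots,4\}$ and $R'=\{1,\dots,5\}$. This proves (ii).

If $\gamma_c(w)<\infty$, choose instead $t_1$ with $W(t_1)\ge W(n_1)+\gamma_c(w)+3$. By \eqref{track2}, both $W(N_2)-W(N_1)$ and $W(N_2)-W(N_3)$ remain above $\gamma_c(w)+1$. Lemma \ref{nec} again excludes $5$ sites, which proves (iii). \hfill$\square$

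\section{Proof of Theorem \ref{th3}}

By \eqref{S1} and Theorem \ref{th2}, it suffices to show that $\widetilde\beta_c(w)<\infty$ and that there is no escaping solution. In case (b) we may assume that $\beta_c(w)<\infty$.

We first gather some facts about an escaping solution $(m,p)$, when $w\to\infty$. For large $t$ we have $m<p<t$ and $dm\le dp\le dt$. Thus $p-m$ and $t-p$ are nondecreasing. Set
$$A:=W(t)-W(p),\qquad B:=W(t)-W(m),\qquad D:=B-A,$$
$$T:=W(t+m)-W(p),\qquad T^*:=W(t+p)-W(m).$$
Then $T\ge A\to\infty$, and we aim to show that $T$ is bounded. By \eqref{planarW} and the concavity of $W$,
\begin{equation}\label{TT}
dT=\frac{dm}{w(t+m)}=\frac{w(m)}{w(p)}\,dT^*,\qquad T^*-T\le2D,\qquad p-m\ge Dw(m).
\end{equation}

Let $\nu$ be the measure with $\nu((z,\infty))=1/w(z)$. By \eqref{planarW}, the derivatives of $A$, $B$ and $D$ at $t$ are the $\nu$-measures of $(t,t+m]$, $(t,t+p]$ and $(t+m,t+p]$. Define $t_m(z)$ and $t_p(z)$ by $t_m+m(t_m)=z=t_p+p(t_p)$. The sets of times $t$ for which these three intervals contain $z$ have respective lengths
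\begin{equation}\label{layers}
m(t_m),\qquad p(t_p),\qquad t_m-t_p\ge\tfrac12(p-m)(t_m).
\end{equation}
The last inequality holds because $t\mapsto t+p(t)$ is $2$-Lipschitz.

\subsection{Case (a)}
Here $F'\ge cF$. As $g(u)\le F(u+1)$, we get
\begin{equation}\label{expo}
g(u)/g(u+r)\le Ce^{-cr},\qquad u,r\ge0.
\end{equation}
Also $W(2x)-W(x)\le C$, so $\Theta_0^{-1}(u)\ge F(2u-C)$. Therefore $K_{0,0}\le\int_0^\infty g(u)/g(2u-C)\,du<\infty$, and $\widetilde\beta_c(w)<\infty$ by \eqref{KJ}.

For an escaping solution, \eqref{TT} gives $p-m\ge cm$. By Fubini's theorem and \eqref{layers}, $A\to\infty$ means that $\int^\infty m(t_m)\,d\nu=\infty$. Then $\int^\infty(t_m-t_p)\,d\nu=\infty$, that is, $D\to\infty$. By \eqref{TT} and \eqref{expo}, $dT\le Ce^{-cD}dT^*$. Hence $T=o(T^*)$, so $T^*\le3D$ for large $t$. We obtain $dT\le Ce^{-cT^*/3}dT^*$, so $T$ is bounded, a contradiction.

\subsection{Case (b)}
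Write $\ell(t)=t/w(t)$ for real $t$. We use the uniform convergence theorem and Potter's bounds \cite[Chapter 1]{BGT}. They give $W(t)-W(\lambda t)\sim\ell(t)\log(1/\lambda)$ for fixed $\lambda\ne1$, and $\ell=o(W)$. Since $\ell$ is of the order of a nondecreasing function, they also give, for large $x\le y$,
$$c\,\ell(x)\log\frac yx\le W(y)-W(x)\le C\ell(y)\log\frac yx,\qquad c\sqrt{\frac yx}\le\frac{w(y)}{w(x)}\le C\,\frac yx.$$
Consequently
\begin{equation}\label{potter}
c\exp\Big(c\,\frac{W(y)-W(x)}{\ell(y)}\Big)\le\frac{w(y)}{w(x)}\le C\exp\Big(C\,\frac{W(y)-W(x)}{\ell(x)}\Big).
\end{equation}
From the upper bounds and $\beta_c(w)<\infty$, we get $J_0<\infty$ and $K_{0,0}<\infty$. So $\widetilde\beta_c(w)<\infty$. Suppose now that $(m,p)$ is an escaping solution.

\emph{Step 1: $T^*/\ell\to\infty$ and $T^*\le CD$.}
Let an index $k$ denote evaluation at $t=4^k$, and put $q_k:=m_k/4^k<1$. If $z\in(2t,4t]$, then $t_m(z)$ and $t_p(z)$ belong to $[t,4t]$. Also $\nu((2t,4t])\ge c/w(t)$. Hence \eqref{layers} and \eqref{TT} give the first two of the inequalities
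\begin{equation}\label{rec}
B_{k+1}\ge B_k+c_1\ell_kq_k,\qquad D_{k+1}\ge D_k(1+c_1q_k),\qquad A_k\le A_{k-1}+C\ell_kq_k,
\end{equation}
for some $c_1>0$. The third follows from the equality case of Lemma \ref{weight}(ii), with $h=m_k$.

For fixed $K$ and large $k$, the bound $B_k\le K\ell_k$ implies $q_k\ge e^{-2K}$. Since $\ell_{k+1}/\ell_k\to1$, the first inequality in \eqref{rec} shows that $B_k/\ell_k\to\infty$.

Next let $R_k:=A_{k-1}/D_k$, and note that $B_k\le A_{k-1}+D_k+C\ell_k$. If $k$ is large and $R_k\ge1$, then $A_{k-1}/\ell_k$ is large. So $A_k\le A_{k-1}(1+c_1q_k)$, and $R_{k+1}\le R_k$. If $k$ is large and $R_k<1$, then $D_k/\ell_k$ is large, and $R_{k+1}\le2$. Thus $(R_k)$ is bounded, and $B_k\le CD_k$. The claim follows, since $B_k\le T^*\le B_k+C\ell_k$ on $[4^k,4^{k+1}]$.

\emph{Step 2: $p\sim t$.}
By \eqref{TT}, \eqref{potter} and Step 1, $dT\le C\exp(-cT^*/\ell)\,dT^*$. Fix $K$. For large $s\le t$,
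$$\frac{T^*(s)}{\ell(s)}\ge K+c\,\frac{T^*(s)}{\ell(t)}.$$
Integrating, we get $T(t)\le C_K+Ce^{-cK}\ell(t)$, where $c$ and $C$ do not depend on $K$. So $A\le T=o(\ell)$, which implies $p\sim t$.

\emph{Step 3: $T$ is bounded.}
Let $E:=2W(m)-W(2t)$, so that $dE=2(1/w(t+p)-1/w(2t))\,dt$. By Step 2, $E=o(W(t))$. On an interval $[s,2s]$ with $s$ large, $t-p\le A(2s)w(2s)\le s$. By the equality case of Lemma \ref{weight}(ii), $E$ increases by at most $CA(2s)$ on this interval. Hence
\begin{equation}\label{E}
E^+\le CA\log t\le CT\log t.
\end{equation}
From \eqref{planar}, \eqref{TT} and \eqref{potter}, we get two bounds on $dT$:
\begin{align}
dT&\le\frac{w(m)}{w(t)}\,dW(t)\le Ce^{-c_2W(t)/\ell(t)}\,dW(t),\label{b1}\\
dT&\le\frac{dm}{w(t)}\le Ce^{CE^+/\ell(t)}\,\frac{dm}{w(F(2W(m)))}.\label{b2}
\end{align}
The first uses $W(m)\sim W(t)/2$, and the second uses $2W(m)=W(2t)+E$.

Let $G:=\{t:c_2W(t)\ge2\ell(t)\log W(t)\}$. By \eqref{b1}, $\int_GdT<\infty$. If $\ell(t)\le(\log t)^{1-\eps}$ for large $t$, then $G$ contains all large $t$, because $W(t)\ge c\log t$. In this case we are done.

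Otherwise $\ell(t)\ge c(\log t)^\eps$, so $\log t\le CW(t)^{1/(1+\eps)}$. Outside $G$ we have $E^+/\ell=o(\log W)$. Hence \eqref{b2} and $J_0<\infty$ give $T\le W(t)^{o(1)}$ for all large $t$. Inserting this in \eqref{E}, we find that for large $t\notin G$,
$$E^+\le W(t)^{1/(1+\eps)+o(1)}\le\ell(t).$$
A second use of \eqref{b2} shows that $T$ is bounded. This contradiction ends the proof. \hfill$\square$

\begin{rem}
Suppose that $\int^\infty g(\eta u)/g(u)\,du<\infty$ for some $\eta>1/2$. Then the first inequality in \eqref{b1} already bounds $T$, and the second sentence of (b) is not needed. This proves the case $i_+(w)=2$ of the conjecture on the almost sure size of $R'$ made in \cite{BSS2}.
\end{rem}

\begin{rem}\label{critical}
Let $w(n)=n\exp(-a\sqrt{\log n})$ for large $n$, with $a>0$. Writing $r=\sqrt{\log x}$, we have $W(x)=\frac2ae^{ar}(r-\frac1a)+O(1)$. So $y=F(2W(x)+\beta)$ satisfies $\log y=r^2+\frac{2\log2}ar+O(1)$, and $1/w(y)$ is of order $x^{-1}\exp((a-\frac{2\log2}a)r)$. Therefore $\pp(|R'|=5)$ equals $1$ if $a<\sqrt{2\log2}$, and $0$ otherwise.
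\end{rem}

\section{On the values of the parameter $\gamma_c(w)$}

We prove Theorem \ref{th4} with weights made of long plateaus separated by large jumps. Each jump gives a fixed advantage to the more visited side of the central site, and these advantages add up.

Fix $\gamma\ge0$. Let $u_0:=0$, let $u_1$ be a large integer, and set
$$u_{k+1}:=2u_k-\lfloor\gamma k+\sqrt k\rfloor,\qquad k\ge1.$$
If $u_1$ is large enough, then $d_k:=u_{k+1}-u_k\ge2^k$ for all $k$. Define $n_0:=0$, $g_0:=1$, and
$$n_{k+1}:=n_k+g_kd_k,\qquad g_{k+1}:=2^{k+1}n_{k+1}.$$
Let $w:=g_k$ on $[n_k,n_{k+1})$. Then $W(n_k)=u_k$, and $g=g_k$ on $[u_k,u_{k+1})$. For every $\alpha$,
$$\int_0^\infty\frac{g(u)}{g(u+\alpha)}\,du\ge\sum_k(d_k-\alpha)^+=\infty,$$
so \eqref{standing} holds.

Fix $\alpha\ge0$, and let $v_k:=\Theta_\alpha(n_k)$. Then
$$v_{k+1}-v_k=\int_0^{d_k}\frac{g_k\,ds}{w(F(u_k+s)+F(u_k+s-\alpha))}.$$
The argument of $w$ is at least $n_k$, and equals $g_k(s+(s-\alpha)^++O(2^{-k}))$. Meanwhile $n_{k+1}=g_k(d_k+O(2^{-k}))$. So for large $k$, the integrand equals $1$ up to $s=(d_k+\alpha)/2+O(2^{-k})$. Beyond this point it is at most $g_k/g_{k+1}\le2^{-k}/d_k$. Summing over $k$, we find $v_k=(u_k+k\alpha)/2+O(1)$. Thus, for any $\beta$,
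\begin{equation}\label{gap}
v_{k+1}-\beta-u_k=\tfrac12\big((\alpha-\gamma)k-\sqrt k\big)+O(1).
\end{equation}

The change of variable $u=W(x)$ shows that $K_{\alpha,\beta}$ is finite if, and only if,
$$\sum_{k\text{ large}}\ \frac1{g_k}\int_{v_k-\beta}^{v_{k+1}-\beta}g(u)\,du<\infty.$$
If $\alpha\le\gamma$, then \eqref{gap} is negative for large $k$, and the $k$-th term is at most $F(u_k)/g_k=2^{-k}$. If $\alpha>\gamma$, then for large $k$ we have $v_k-\beta<u_k$, and the $k$-th term is at least \eqref{gap}, which tends to infinity.

Hence $\gamma_c(w)=\gamma$. Moreover $K_{0,\beta}<\infty$ for all $\beta$, so $\beta_c(w)=\widetilde\beta_c(w)=-\infty$ by \eqref{KJ}. The statements about $|R'|$ now follow from Theorems \ref{th1} and \ref{th2}. \hfill$\square$

\begin{rem}
It is also conjectured in \cite{Sch} that $\beta_c(w)\in\{\pm\infty\}$ for every weight. The same construction with $u_{k+1}=2u_k$ gives $J_0\le C+\sum_kd_kg_k/g_{k+1}<\infty$. For $\beta<0$, each late plateau contributes at least $|\beta|/2$ to $J_\beta$. So this weight has $\beta_c(w)=0$.
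\end{rem}

\end{document}
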